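\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newenvironment{claim}[1]{\par\medskip\noindent\underline{Claim #1:}\ }{\par\medskip}
\newenvironment{claimproof}{\par\noindent\underline{Proof:}\ }{\hfill$\diamond$\par\medskip}

\begin{document}

\title{Reflexive coloring complexes for fusenes\\ and other plane cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cubic graph, possibly with half-edges, is edge-reflexive if its line graph $X$ is canonically isomorphic to $B(B(X))$, where $B$ denotes the 3-coloring complex. Knox, Mohar and Singer proved that connected triangle-free outerplanar cubic graphs are edge-reflexive, and asked whether every fusene is. We prove a common generalization. Let $H$ be a connected plane cubic graph in which no vertex off the outer face is incident with a half-edge or with a face of length less than six. Then a subgraph of $H$ is edge-reflexive if and only if it is triangle-free. In particular, all fusenes and all finite subgraphs of the hexagonal lattice are edge-reflexive. The number six is best possible.
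\end{abstract}

\section{Introduction}

The coloring complex $B(X)$ of a graph $X$ records which color classes occur together in colorings of $X$. It goes back to Tutte's work on 4-colorings of triangulations \cite{Tutte}. Fisk noticed that $X$ can often be recovered by applying the construction twice, and called such graphs reflexive. His examples include the line graphs of cubic trees and of cubic cycles of length at least four; see \cite{Fisk} and the account in \cite{KMS}.

The closest earlier result, and the strongest that we know of, is due to Knox, Mohar and Singer \cite[Theorem 9]{KMS}: among connected outerplanar cubic graphs, the edge-reflexive ones are precisely those without triangles. They also classified the edge-reflexive theta graphs. They verified by computer that fusenes with at most nine hexagons are edge-reflexive, and asked whether this holds for all fusenes \cite[Question 21]{KMS}. Their induction attaches a new face along a single edge, so it never encloses a vertex.

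Our main result, Theorem \ref{thm:main}, allows any number of enclosed vertices, provided that the faces around them have length at least six. It applies to all subgraphs of such graphs as well. It contains the outerplanar theorem and answers the question about fusenes. Section \ref{sec:sharp} shows that the bound on the face lengths cannot be lowered.

We regard a coloring of $B(X)$ as a voting rule, and reflexivity as the statement that every rule has a dictator. For a graph made of isolated vertices, the condition on these rules is the independence of rankings studied by Falik and Friedgut \cite{FF}. Our pivotal Kempe chains are modeled on the pivotal voters in Barber\`a's proof of Arrow's theorem \cite{Barbera}. We use two further known ideas: lifting Kempe changes past vertices of small degree, as in \cite{LVM}, and the count of boundary curvature from small cancellation theory \cite[Chapter V]{LS}.

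\section{The coloring complex}

A \emph{cubic graph} is a nonempty finite simple graph of maximum degree at most three, with half-edges added so that there are three edges at each vertex. The \emph{degree} of a vertex counts only its full edges. Subgraphs are again completed with half-edges, and an edge that loses one of its ends keeps its name. A \emph{coloring} of a cubic graph is a proper edge-coloring with colors $1,2,3$. Two colorings \emph{agree at} a vertex if they agree on its three edges.

Let $G$ be a cubic graph that has a coloring, and let $X=L(G)$. The vertices of $B(X)$ are the color classes of the 3-colorings of $X$, and two classes are adjacent if they belong to a common coloring. For an edge $e$ of $G$, let $\phi(e)$ be the set of classes containing $e$. The graph $G$ is \emph{edge-reflexive} if $\phi$ is an isomorphism from $X$ to $B(B(X))$. It is \emph{edge-colorful} if $\phi$ is injective, that is, if any two edges receive different colors in some coloring. We quote the following facts from \cite{KMS} (Observations 3 and 5, Lemmas 6 and 11, and Corollary 8). Part (e) is due to Fisk and is also a case of \cite[Theorem 9]{KMS}.

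\begin{lemma}\label{lem:known}
Let $G$ be a cubic graph that has a coloring, and let $X=L(G)$.
\begin{enumerate}
\item[\rm (a)] $G$ is edge-reflexive if and only if it is edge-colorful and every 3-coloring of $B(X)$ has the classes $\phi(e_1),\phi(e_2),\phi(e_3)$ for the edges $e_1,e_2,e_3$ at some vertex.
\item[\rm (b)] If $G$ has a triangle, then it is not edge-colorful.
\item[\rm (c)] If $G$ is edge-reflexive, then $B(X)-\phi(e)$ has one component for each half-edge $e$, and two components for each full edge $e$.
\item[\rm (d)] If $G$ is connected and the two subgraphs separated by a cutedge are edge-reflexive, then so is $G$.
\item[\rm (e)] A single vertex and every cycle of length at least four are edge-reflexive.
\end{enumerate}
\end{lemma}

A coloring $\chi$ of $B(X)$ with colors $1,2,3$ assigns to each coloring $c$ of $G$ the permutation $f(c)\in S_3$ given by $f(c)(i)=\chi(c^{-1}(i))$. We call $f$ a \emph{rule}. The rules are exactly the maps from colorings to $S_3$ such that
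\begin{enumerate}
\item[(R1)] $f(\pi\circ c)=f(c)\pi^{-1}$ for all $\pi\in S_3$, and
\item[(R2)] $f(c)(i)=f(c')(i)$ whenever $c$ and $c'$ have the same class of color $i$.
\end{enumerate}
A vertex is a \emph{dictator} for $f$ if its edges can be numbered $e_1,e_2,e_3$ so that $f(c)(c(e_i))=i$ for all $c$ and $i$. By Lemma \ref{lem:known}(a), an edge-colorful graph is edge-reflexive if and only if every rule has a dictator.

An \emph{$ij$-chain}, or chain of \emph{type} $ij$, is a maximal path or cycle of edges colored $i$ and $j$, half-edges included. Its vertices are the ends of its edges. If $K$ is a union of $ij$-chains of $c$, then \emph{swapping} $i$ and $j$ on $K$ gives a coloring $c^K$. By (R2), $f(c^K)$ is either $f(c)$ or $f(c)(ij)$. In the second case $K$ is \emph{pivotal} at $c$. If $f$ has a dictator, then $K$ is pivotal exactly when it contains the dictator.

\begin{lemma}\label{lem:square}
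Let $K$ be a union of $ij$-chains and $K'$ a union of $ik$-chains of $c$, where $j\ne k$. Suppose that they have no common vertex and that $K$ is pivotal at $c$. Then $K'$ is not pivotal at $c$, and $K$ is pivotal at $c^{K'}$.
\end{lemma}

\begin{proof}
The two swaps commute. Performing them in either order gives $(ij)(ik)^{\alpha}=(ik)^{\beta}(ij)^{\gamma}$ with $\alpha,\beta,\gamma\in\{0,1\}$, where $\beta$ records whether $K'$ is pivotal at $c$, and $\gamma$ whether $K$ is pivotal at $c^{K'}$. The only solution is $\alpha=\beta=0$, $\gamma=1$.
\end{proof}

\begin{lemma}\label{lem:conn}
Let $G$ be edge-reflexive, let $e$ be an edge, and let $\{i,j,k\}=\{1,2,3\}$.
\begin{enumerate}
\item[\rm (a)] Two colorings that give $e$ color $i$ and agree at each end of $e$ are joined by swaps of $ij$- and $ik$-chains not containing $e$.
\item[\rm (b)] If $e$ is a half-edge, the same conclusion holds for any two colorings that give $e$ color $j$. Moreover, any two colorings of $G$ are then joined by swaps of $ij$- and $ik$-chains.
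\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix the colors at one end of $e$. The colorings with these colors correspond to the edges of $B(X)-\phi(e)$ through $c\mapsto\{c^{-1}(j),c^{-1}(k)\}$. Colorings that correspond to adjacent edges differ by swaps of the stated kind. For a half-edge we are done by Lemma \ref{lem:known}(c). For a full edge, the colors at its other end are constant on each of the two components. Both possibilities occur, as $G$ is edge-colorful, so these colors determine the component.

(b) After interchanging $i$ and $k$ everywhere if necessary, (a) joins the two colorings by $ij$- and $jk$-swaps avoiding $e$. Each $jk$-swap is an $ij$-swap conjugated by this global interchange, which itself consists of $ik$-swaps. The last statement follows because $(ij)$ and $(ik)$ generate $S_3$.
\end{proof}

An \emph{ear} is an edge $uv$ whose ends both have degree two. Let $su$ and $vt$ be the other full edges at its ends. A coloring of $G-\{u,v\}$ has one extension to $G$ if $su$ and $vt$ have different colors, and two otherwise. In the second case, the extensions differ on the chain formed by $uv$ and the half-edges at $u$ and $v$. We call the ear \emph{pivotal} at $c$ if $c(su)=c(vt)$ and this chain is pivotal.

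\begin{lemma}\label{lem:ear}
Let $uv$ be an ear such that $G-\{u,v\}$ is edge-reflexive. Then every rule for which $uv$ is never pivotal has a dictator.
\end{lemma}

\begin{proof}
Such a rule is a function $f'$ of the restriction to $G-\{u,v\}$. Two colorings of this subgraph with the same class of color $i$ have extensions with the same class of color $i$: give $uv$ color $i$ if neither $su$ nor $vt$ has it, and note that otherwise the class is forced. Hence $f'$ is a rule, and its dictator is also one for the original rule.
\end{proof}

\section{Patches}

\subsection{Overview}

A vertex of a plane graph is \emph{inner} if it is not on the outer face. A \emph{patch} is a connected plane cubic graph whose inner vertices have degree three. It is a \emph{6-patch} if every face incident with an inner vertex has length at least six.

\begin{theorem}\label{thm:main}
A subgraph of a 6-patch is edge-reflexive if and only if it is triangle-free.
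\end{theorem}

The connected outerplanar cubic graphs are the 6-patches without inner vertices. A \emph{fusene} is a 2-connected patch whose bounded faces are hexagons. Fusenes are bipartite, so we obtain the following.

\begin{corollary}
Every fusene is edge-reflexive, and so is each of its subgraphs. In particular, every finite subgraph of the hexagonal lattice is edge-reflexive.
\end{corollary}

Necessity in Theorem \ref{thm:main} is Lemma \ref{lem:known}(b). For sufficiency, we first show that the outer cycle of a smallest counterexample has no chords. We then find many paths on this cycle, called combs, that are easy to recolor. Using them, we show that a suitable ear which is pivotal at one coloring is pivotal at every coloring that looks the same near the ear. Finally, we apply this to two ears at once and obtain a contradiction.

\subsection{Chords and reflexivity}

The two lemmas in this subsection do not require planarity.

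\begin{lemma}\label{lem:union}
If $G_1$ and $G_2$ are edge-reflexive and each has a half-edge, then their disjoint union is edge-reflexive.
\end{lemma}

\begin{proof}
The union is clearly edge-colorful. A rule $f(c_1,c_2)$ that depends on only one argument is a rule of $G_1$ or $G_2$, and so has a dictator. Suppose that $f$ depends on both. By Lemma \ref{lem:conn}(b), some chain $K_1$ in $G_1$ is pivotal at a coloring $(c_1,c_2')$, and some chain $K_2$ in $G_2$ is pivotal at a coloring $(c_1',c_2)$. By (R1), we may assume that their types differ. We can change $c_2'$ into $c_2$ without using the type of $K_1$, and $c_1'$ into $c_1$ without using the type of $K_2$. By Lemma \ref{lem:square}, both chains are then pivotal at $(c_1,c_2)$, which the same lemma forbids.
\end{proof}

The next lemma generalizes \cite[Lemma 15]{KMS}, where $G_2$ is a 4-cycle.

\begin{lemma}\label{lem:chord}
Let $uv$ be an edge of a cubic graph $G$. Suppose that the other vertices are partitioned into sets $V_1,V_2$ with no edge between them, and that each of $u,v$ has a neighbor in each set. If $G_i=G[V_i\cup\{u,v\}]$ is edge-reflexive for $i=1,2$, then so is $G$.
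\end{lemma}

\begin{proof}
Let $x_i$ and $y_i$ be the edges from $u$ and $v$ to $V_i$. A coloring of $G$, $G_1$ or $G_2$ is \emph{normal} if $x_1,x_2,uv$ have colors $1,2,3$. There are two kinds of normal colorings: \emph{straight} ones, where $y_1$ has color 1, and \emph{crossed} ones, where it has color 2. Both kinds occur in each $G_i$, since $G_i$ is edge-colorful. The normal colorings of $G$ are the pairs $(c_1,c_2)$ of normal colorings of $G_1$ and $G_2$ of the same kind. A chain of $G_i$ is \emph{local} if it avoids $u$ and $v$; it is then also a chain of $G$. A normal coloring of $G_i$ is \emph{split} if $u$ and $v$ lie on different 12-chains. The next two claims also hold with the indices and colors 1 and 2 interchanged.

\begin{claim}{1}
In $G_1$, normal colorings of the same kind are joined by local 13- and 23-swaps. Straight colorings are also joined by local 12- and 23-swaps. Both kinds include split colorings, and a crossed coloring can be made split by local swaps of any two prescribed types.
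\end{claim}
\begin{claimproof}
The first statement is Lemma \ref{lem:conn}(a) for $uv$. The second follows by interchanging the colors 2 and 3 on all edges incident with $V_1$.

By Lemma \ref{lem:conn}(a) for the half-edge $x_2$, a crossed coloring can be made straight by 12- and 23-swaps avoiding $u$. Consider the first of these chains that contains $v$. It does not contain $uv$, so it is a 12-chain. The colorings just before and just after this swap are split and of different kinds, and all earlier swaps are local. This settles the types 12 and 23. The same argument with the half-edge $y_2$, keeping the colors at $v$ and changing those at $u$, settles the types 12 and 13. The first statement covers the remaining pair.
\end{claimproof}

\begin{claim}{2}
Let $c_1$ be a split coloring of $G_1$. Every coloring $c$ of $G_2$ has an extension $\sigma(c)$ to $G$, whose restriction to $G_1$ depends only on the colors at $u$ and $v$, such that $f\circ\sigma$ is a rule of $G_2$ for every rule $f$ of $G$. Moreover, $\sigma(c_2)=(c_1,c_2)$ if $c_2$ is normal and of the same kind as $c_1$.
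\end{claim}
\begin{claimproof}
Define $\rho:E(G)\to E(G_2)$ to be the identity on $E(G_2)$. On $E(G_1)$, send each edge of the 12-chain through $v$ to the edge at $v$ with the same color under $c_1$, and send every other edge to the edge at $u$ with the same color. As $c_1$ is split, the two definitions agree on the five common edges. The edges at any vertex are mapped bijectively to the edges at a vertex, so $\sigma(c)=c\circ\rho$ has the stated properties.
\end{claimproof}

In a straight coloring of $G$, let $K_1$ consist of the edges incident with $V_1$ that have color 2 or 3, and let $K_2$ consist of the edges incident with $V_2$ that have color 1 or 3. Each $K_i$ is a union of local chains with vertex set $V_i$. Two edges of the same $G_i$ differ in some coloring of $G$, by Claim 2. If any other two edges have the same color in a straight coloring, then swapping $K_1$ or $K_2$ separates them. Thus $G$ is edge-colorful.

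Let $f$ be a rule of $G$. If it depends only on the restriction to one $G_i$, then it has a dictator by Claim 2. Suppose not. By Claim 1 for $G_2$, some local chain $K$ of $G_2$ is pivotal at a normal coloring $(c_1,c_2)$, and in the straight case we can take $K$ of type 12 or 13. By Claim 1 for $G_1$, we can make $c_1$ split by local swaps of the two types other than that of $K$. The chain $K$ remains pivotal by Lemma \ref{lem:square}. For the resulting map $\sigma$, the dictator of $f\circ\sigma$ therefore lies on $K$, and hence in $V_2$. Consequently $K_2$ is pivotal at $\sigma(c)$ for every straight coloring $c$ of $G_2$. The straight colorings of $G_1$ are joined by local 12- and 23-swaps, so $K_2$ is pivotal at every straight coloring of $G$. By symmetry, so is $K_1$. This contradicts Lemma \ref{lem:square}.
\end{proof}

For the rest of this section, let $G$ be a triangle-free subgraph of a 6-patch $H$ such that $G$ is not edge-reflexive and has as few vertices as possible. By Lemmas \ref{lem:union} and \ref{lem:known}(d),(e), the graph $G$ is 2-connected and is not a cycle. Let $\Gamma$ be its outer cycle. By Lemma \ref{lem:chord}, $\Gamma$ has no chord in $G$.

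Delete from $H$ everything outside $\Gamma$, and delete all chords of $\Gamma$. Deleting a chord merges two faces into one that is longer than either, so $H$ is still a 6-patch containing $G$. A bounded face without an inner vertex would now be bounded by $\Gamma$, and $G$ would be a cycle. Hence \emph{every bounded face of $H$ has length at least six.}

\subsection{Combs}

Let $C$ be a cycle of $H$. A vertex of $C$ is \emph{concave} if its third edge in $H$ is a full edge lying inside $C$, and \emph{convex} otherwise. For a subpath $A$ of $C$, let $\omega_C(A)$ be its number of convex vertices minus its number of concave vertices. Write $\omega(C)$ for the same count over all of $C$. A \emph{comb} of $C$ is a subpath
\[
 D=z_0w_1z_1w_2\dots w_kz_k \qquad (k\ge1)
\]
in which $z_1,\dots,z_{k-1}$ are concave and the other vertices are convex.

\begin{lemma}\label{lem:count}
We have $\omega(C)=6+\sum_F(|F|-6)$, where $F$ ranges over the faces of $H$ inside $C$. In particular, $\omega(C)\ge|F|\ge6$ for each such face, and $H$ has girth at least six. The cycle $C$ has at least $\omega(C)$ combs, and every subpath $A$ with $\omega_C(A)\ge3$ contains a comb.
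\end{lemma}

\begin{proof}
Let the part of $H$ on and inside $C$ have $n$ vertices and $m$ edges, and let $C$ have $a$ convex and $b$ concave vertices. Then $2m=3n-a$ and $\sum_F|F|=2m-a-b$, and there are $m-n+1$ bounded faces. This gives the formula.

Call an edge of $C$ convex or concave if both its ends are, and ignore the other edges. There are $\omega(C)$ more convex edges than concave edges. So at least $\omega(C)$ convex edges are followed, in cyclic order, by another convex edge, and each such pair forms the two end-edges of a comb. On $A$ the excess of convex edges is at least $\omega_C(A)-1\ge2$, which again gives such a pair.
\end{proof}

Now let $J$ be a 2-connected subgraph of $H$ with outer cycle $C$, and let $D$ be a comb of $C$. Every convex vertex of $C$ has a half-edge in $J$. The \emph{left} and \emph{right} edges at $z_i$ are $l_i=w_iz_i$ and $r_i=z_iw_{i+1}$, where $l_0$ and $r_k$ denote the half-edges at $z_0$ and $z_k$. These edges and the half-edges at the $w_i$ are the \emph{own edges} of $D$. The third edge $x_i$ at $z_i$ is an \emph{input}. We keep all inputs in $J-D$. An input without an end in $J-D$ is \emph{loose}; it can take any color and is a chain by itself.

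To extend a coloring of $J-D$ to $J$, one must order the two available colors on $l_i,r_i$ for each $i$ so that $r_{i-1}$ and $l_i$ always differ. We say that color $j$ \emph{points left} if $l_i$ has color $j$ whenever $x_i$ does not. Pointing right is defined symmetrically.

\begin{lemma}\label{lem:point}
Every coloring of $J-D$ has an extension in which a given color $j$ points left. In any such extension, the own edges of the other two colors form paths that start at an input or at $l_0$, run to the right, and end in own half-edges. In particular, each chain of $J-D$ in these two colors extends to a chain of $J$ by own edges only. The same holds with left and right exchanged.
\end{lemma}

\begin{proof}
If $x_i$ does not have color $j$, put $j$ on $l_i$. If it does and $i\ge1$, put $j$ on the half-edge at $w_i$. The remaining own edges form the paths described, and we color these alternately.
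\end{proof}

Note that a path that does not start at an input can be colored in either of the two ways.

\begin{lemma}\label{lem:fiber}
Let $c$ and $c'$ be colorings of $J$ that agree on $J-D$. Then they are joined by swaps of chains that consist of own edges and contain only vertices at which $c$ and $c'$ disagree. If $c$ and $c'$ agree at every $z_i$ whose input has color 1, then only 12- and 13-chains are needed.
\end{lemma}

\begin{proof}
Divide the set of indices $i$ for which $c$ and $c'$ disagree at $z_i$ into maximal intervals with constant input color. Call an interval $[a,b]$ \emph{blocked on the left} if $a>0$ and $c'(l_a)=c(r_{a-1})$, and \emph{blocked on the right} if $b<k$ and $c'(r_b)=c(l_{b+1})$. The first interval is not blocked on the left. If $[a,b]$ is blocked on the right, then $b+1$ begins another interval. That interval is not blocked on the left, since otherwise $z_b$ and $z_{b+1}$ would have the same two available colors, and hence the same input color. Thus some interval is blocked on neither side. Changing $c$ to $c'$ at its vertices $z_i$, and adjusting the adjacent half-edges, swaps one chain in the two colors different from $c(x_a)$. Induction completes the proof.
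\end{proof}

\subsection{Colorings that agree near an ear}

Let $uv$ be an end-edge of a comb of $\Gamma$. It is an ear of $G$ and lies on a subpath $suvt$ of $\Gamma$, where we choose the notation so that $s$ is in the comb. Put $S=\{s,u,v,t\}$, and let $c_0$ be a coloring of $G$ with $c_0(su)=c_0(vt)=1$.

Let $J$ be an induced subgraph of $G$ containing $S$. A coloring of $J$ is \emph{admissible} if it agrees with $c_0$ at every vertex of $S$. A \emph{move} is a swap of a 12- or 13-chain avoiding $u$ and $v$. Such a chain also avoids $s$ and $t$, so moves preserve admissibility. Colorings joined by moves are \emph{equivalent}.

\begin{lemma}\label{lem:moves}
All admissible colorings of $J$ are equivalent.
\end{lemma}

\begin{proof}
We use induction on $|V(J)|$. Adding loose edges does not affect the statement. A component that avoids $S$ has a half-edge and is edge-reflexive by the minimality of $G$. So by Lemma \ref{lem:conn}(b) we may assume that $J$ is connected.

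Form $J^*$ from $J$ by replacing the path $suvt$ with an edge $st$. If $J^*$ is edge-reflexive, then Lemma \ref{lem:conn}(a) for $st$ finishes the proof. By minimality and Lemma \ref{lem:known}(d), this is the case if $uv$ is a cutedge of $J$. So let $J_0$ be the 2-connected block containing $uv$, let $C$ be its outer cycle, and let $F$ be the bounded face of $H$ incident with $uv$. If all vertices of $F$ are on $C$, then the same replacement in the part of $H$ bounded by $C$ gives a triangle-free 6-patch. In that case all blocks of $J^*$ are again edge-reflexive by minimality. We may therefore assume that $F$ has a vertex not on $C$.

Next we choose a vertex $w\notin\{u,v\}$ with a half-edge in $J_0$. If $s$ or $t$ has degree two in $J_0$, we take that vertex. Otherwise $s$ is concave on $\Gamma$, and we let $w$ be the vertex after $s$ on the given comb of $\Gamma$. Then $sw$ is an edge of $C$.

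\begin{claim}{1}
There are two combs of $C$ avoiding $S\cup\{w\}$ such that either they are disjoint, or they share an end-edge and one of them has three vertices.
\end{claim}
\begin{claimproof}
Since $F$ has a vertex inside $C$, some vertex of $C$ is concave. Let $N$ be the maximal path of convex vertices containing $uv$, and let $n=|V(N)|$. The boundary walk of $F$ passes through $N$, its two neighbors on $C$, and a vertex not on $C$. Hence $\omega(C)\ge\max\{6,n+3\}$. At most $n$ combs have an end-edge in $N$. The others avoid $N$ and its two neighbors, and so avoid $S$. This leaves at least three combs. If $w\notin S$, then $n=2$ and at least four are left. At most one of them contains $w$, because such a comb must start at $w$.

So three combs avoid $S\cup\{w\}$. Order them along $C-N$. If the first and third meet, then they meet in a single vertex, and the second is the three-vertex comb centered there.
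\end{claimproof}

\begin{claim}{2}
The lemma holds if $J\ne J_0$.
\end{claim}
\begin{claimproof}
Let $h$ be a cutedge incident with $J_0$, let $M$ be the subgraph beyond it, and let $l,r$ be the other two edges at its end in $M$. By minimality, $M$ is edge-reflexive. Let $\mathcal A$ be the set of admissible colorings with $c(h)\ne1$ or $(c(l),c(r))=(3,2)$. By Lemma \ref{lem:conn} for $M$, members of $\mathcal A$ that agree on $J-M$ are equivalent. A 12-move of $J-M$ lifts to a move within $\mathcal A$ if we start from an extension in which $l$ or $h$ has color 3. For a 13-move, we start from one in which $r$ or $h$ has color 2. By induction, all members of $\mathcal A$ are equivalent. The same holds with $l$ and $r$ exchanged, and the two sets cover all admissible colorings. It remains to find a common member, that is, an admissible coloring with $c(h)\ne1$. It suffices to find one on $J_0$, since colorings extend across cutedges.

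Take a comb $D$ of $C$ avoiding $S$. If $h$ is not an own edge of $D$ in $J_0$, put $e=h$. If $h$ is the own half-edge at $w_i$ or at $z_i$, put $e=x_i$. Some admissible coloring of $J_0-D$ has $c(e)\ne1$. This is clear if $e$ is loose. Otherwise, add to $J_0-D$ the missing end $b$ of $e$, and apply induction to the resulting graph. If $e$ always had color 1, then no move could interchange the colors of the two half-edges at $b$, a contradiction.

If $e=h$, any extension to $J_0$ will do. If $e=x_i$, use Lemma \ref{lem:point} to put color 1 on whichever of $l_i,r_i$ is adjacent to $h$.
\end{claimproof}

From now on $J=J_0$, all colorings are admissible, and all combs are combs of $C$ avoiding $S\cup\{w\}$. A coloring is \emph{positive} on a comb if $(c(l_i),c(r_i))=(3,2)$ whenever $c(x_i)=1$, and \emph{negative} if $(c(l_i),c(r_i))=(2,3)$ whenever $c(x_i)=1$. It may be both or neither.

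\begin{claim}{3}
For each comb $D$, all colorings positive on $D$ are equivalent, and so are all colorings negative on $D$.
\end{claim}
\begin{claimproof}
Positive colorings that agree on $J-D$ are equivalent by Lemma \ref{lem:fiber}. By Lemma \ref{lem:point}, a 12-move of $J-D$ lifts to a move between colorings in which 3 points left, and a 13-move lifts to a move between colorings in which 2 points right. All these colorings are positive, so the claim follows from induction applied to $J-D$. The negative case is symmetric.
\end{claimproof}

For a coloring $c$, let $P$ be the union of the 12-chains through $u$ and $v$, and let $Q$ be the union of the 13-chains through $u$ and $v$. A \emph{tip} of $P$ or $Q$ is one of its half-edges that is not incident with $u$ or $v$. Each of $P,Q$ is either a single chain, or a pair of chains starting at the half-edges at $u$ and $v$. Hence there are at most four tips, where a tip of both $P$ and $Q$ is counted twice.

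\begin{claim}{4}
Suppose that $c'$ differs from $c$ only on own edges of a comb. If $c'$ agrees with $c$ at all vertices of $P$, or at all vertices of $Q$, then $c$ and $c'$ are equivalent.
\end{claim}
\begin{claimproof}
By symmetry, consider $P$. By Lemma \ref{lem:fiber}, it suffices to realize the swap of a chain $K$ that has no vertex on $P$. This is a move unless $K$ is a 23-chain. In that case, swap 1 and 2 everywhere outside $P$, then swap $K$, which has become a 13-chain, and then swap 1 and 2 outside $P$ again. All three steps consist of moves, and their net effect is to swap $K$.
\end{claimproof}

\begin{claim}{5}
If $D$ and $D'$ are disjoint combs, then every equivalence class contains a coloring that is positive or negative on at least one of them.
\end{claim}
\begin{claimproof}
Suppose that the class $\mathcal E$ contains none. We will find a coloring with five tips.

Let $h$ be the half-edge at $w$. We first choose a nonempty $\mathcal E'\subseteq\mathcal E$ in all of whose members $h$ is a tip. If $w\in S$, take $\mathcal E'=\mathcal E$. If $w\notin S$ and some members of $\mathcal E$ give $h$ color 1, let $\mathcal E'$ consist of these; in them $us$, $sw$ and $h$ lie on one chain. In the remaining case, no move gives $h$ color 1, so $h$ always lies on $P$ or $Q$, and we take $\mathcal E'=\mathcal E$. In each case $\mathcal E'$ is closed under the recolorings of Claim 4, because the combs avoid $w$.

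If $x_i\in Q$ is an input of $D$ or $D'$, follow $Q$ from $x_i$ along the own edges of that comb. We arrive at a tip or at another input. In the second case we call the path traversed a \emph{link}. Choose $c\in\mathcal E'$ with as few links as possible.

Consider $D$. Suppose that $r_i\in Q$ whenever $x_i\in Q$. Then there are no links in $D$, and each part of $Q$ in $D$ runs to the right, past inputs of color 2, to a tip. A recoloring of the own edges in which 2 points left therefore agrees with $c$ at all vertices of $Q$. It lies in $\mathcal E$ by Claim 4 and is negative on $D$, a contradiction. The same argument applies if $l_i\in Q$ whenever $x_i\in Q$. So at least two indices have their inputs on $Q$. Let $i$ be the least and $i'$ the greatest.

Suppose that a link starts at $x_i$. It runs to the right, so $c(l_i)=2$, and no vertex of $D$ before $z_i$ lies on $Q$. Recolor the own edges to the left of $l_i$ so that 3 points right at $z_0,\dots,z_{i-1}$. This is compatible with $c(l_i)=2$, since $r_{i-1}$ either gets color 3 or starts a path without an input and can be given color 1. By Claim 4 we stay in $\mathcal E'$, and $Q$ is unchanged. Make the mirror-image recoloring if a link starts at $x_{i'}$, and do the same in $D'$. We keep the name $c$ for the result.

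We now assign a tip to $i$. If no link starts at $x_i$, take the tip of $Q$ reached from $x_i$. Otherwise, let $L$ be the subpath of $D$ from $z_0$ to $w_{i+1}$. We show that $P$ meets $L$. If it did not, Claim 4 would let us recolor $L$ so that 2 points right at $z_0,\dots,z_i$, keeping the color of $l_{i+1}$, which is 1 or 3. The old $Q$ enters $L$ only through $x_i$ and $l_{i+1}$, and after the recoloring the 13-chains entering there end in $L$. So one link is destroyed and none is created, contrary to the choice of $c$. Hence $P$ meets $L$. None of $l_0,\dots,l_i$ has color 3, so following $P$ to the left leads to an own half-edge in $L$. This tip of $P$ is assigned to $i$.

Assign a tip to $i'$ symmetrically. The two tips could coincide only if both are tips of $P$, $i'=i+1$, and both are the half-edge at $w_{i+1}$. But then one of $r_i,l_{i+1}$ has color 1, say $r_i$. The 12-chain starting at that half-edge runs to the left and ends at another own half-edge, so it is not part of $P$. Thus $D$ contains two tips, and so does $D'$. Together with $h$ we have five, a contradiction.
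\end{claimproof}

Suppose that the two combs from Claim 1 are disjoint. By Lemma \ref{lem:point} we can recolor them independently, so for each choice of a sign on each comb, some coloring has both signs. Claims 3 and 5 now show that there is only one equivalence class.

Otherwise we may write the two combs as $D=z_0w_1z_1\dots z_k$ and $T=az_0w_1$, with the notation $x_i,l_i,r_i$ referring to $D$. The inputs of $T$ are $l_1$ and an edge $e$ at $a$. Every coloring is positive or negative on $T$, since the two edges of $T$ have different colors. By Claim 3, it suffices to show that some coloring positive on $T$ is equivalent to one negative on $T$.

Restrict $c_0$ to $J-D$. Here $a$ has two half-edges, one of which is $x_0$, and we may interchange their colors. Each choice with $c(x_0)\ne1$ has an extension in which 3 points left on $D$ and $c(l_1)\ne1$. Indeed, if $l_1$ does not get color 3, then it gets color 2 when $c(x_0)=2$, and can be given color 2 when $c(x_0)=3$. If $c(e)\ne1$, such an extension is both positive and negative on $T$. If $c(e)=1$, both choices at $a$ are available, and they give opposite signs on $T$. The two extensions are positive on $D$, and hence equivalent by Claim 3.
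\end{proof}

\subsection{Two ears}

\begin{lemma}\label{lem:two}
The cycle $\Gamma$ has a subpath $R=t_0v_0u_0s_0\dots s_1u_1v_1t_1$, possibly with $s_0=s_1$, with the following properties. It is induced in $G$, and each $u_iv_i$ is an end-edge of a comb of $\Gamma$. Moreover, a coloring $c$ of the cubic graph $R$ extends to $G$ whenever the path from $u_0$ to $u_1$ alternates between two colors and $c(s_iu_i)=c(v_it_i)$ for $i=0,1$.
\end{lemma}

\begin{proof}
Write $R^\circ$ for the part of $R$ from $v_0$ to $v_1$. If $\Gamma$ has a comb with $k\ge2$, let $R^\circ$ be that comb. As $\omega(\Gamma)\ge6$, at least three vertices of $\Gamma$ lie outside it.

Otherwise all combs of $\Gamma$ have three vertices. A maximal path of $n\ge3$ convex vertices contains $n-2$ combs, and it lies on a face of length at least $n+2$. By Lemma \ref{lem:count}, there are at least two such paths. Take two consecutive ones, and let $R^\circ$ run from the last two vertices of the first to the first two vertices of the second. Then $R^\circ$ contains no comb.

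In both cases $t_0$ and $t_1$ are distinct and not consecutive on $\Gamma$, so $R$ is induced. By Lemma \ref{lem:count}, every subpath $A$ of $R^\circ$ has $\omega_\Gamma(A)\le2$, except that $\omega_\Gamma(R^\circ)=3$ in the first case.

Suppose that $c$ does not extend, and let $J$ be a minimal induced subgraph containing $R$ to which it does not extend. Subgraphs with fewer vertices than $G$ have colorings, and colors can be permuted. Hence $J$ is connected and all its cutedges are edges of the path $R$. Since $J\ne R$, it has a 2-connected block. Let $C$ be the outer cycle of this block. No two consecutive vertices of $C$ outside $R$ are convex, since they would form an ear of $J$, and colorings extend over ears. In particular, $C$ meets $R$. It does so in a subpath, whose internal vertices lie in $R^\circ$ and are convex on $C$ exactly when they are convex on $\Gamma$. Counting these internal vertices, the ends of the subpath, and the rest of $C$, we get
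\[
 6\le\omega(C)\le 3+2+1 .
\]
So equality holds throughout. This means that $R^\circ$ is a comb $z_0w_1\dots z_k$ with $k\ge2$, that $R\subseteq C$, and that the rest of $C$ together with $t_0,t_1$ is a comb $D'=z_0'w_1'\dots z_m'$ from $t_0$ to $t_1$. By Lemma \ref{lem:count}, all faces of $H$ inside $C$ are hexagons. We use primes for the edges of $D'$.

The path $z_1w_1z_0z_0'w_1'z_1'$ lies on one of these faces, since its internal vertices are convex. Hence $z_1z_1'$ is an edge of $H$ inside $C$, and in particular $m\ge2$. Likewise $z_{k-1}z_{m-1}'$ is an edge of $H$. By minimality, $c$ extends to the graph obtained from $J$ by deleting the internal vertices of $D'$. Color any uncolored inputs of $D'$ so that $c(x_1')=c(x_1)$ and $c(x_{m-1}')=c(x_{k-1})$. This is possible because $x_1'$ is either $x_1$ or a half-edge, and similarly for $x_{m-1}'$. If $m=2$, then $k=2$ and the two conditions coincide.

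Let $\gamma=c(r_0')$. For $j=1,2,\dots,m-1$, give $r_j'$ color $\gamma$ and $l_j'$ the remaining color, as long as $c(x_j')\ne\gamma$. If we reach an index $j$ with $c(x_j')=\gamma$, we color at $z_{m-1}',\dots,z_j'$ greedily from the right. This completes the extension, as $l_j'$ does not get color $\gamma$. If we reach no such index, the extension succeeds unless $c(l_m')=\gamma$. In that last case, $\gamma$ differs from $c(x_1)$ and from $c(z_0t_0)=c(l_1)$, so $\gamma=c(r_1)$. Symmetrically, $\gamma=c(l_{k-1})$. But $r_1$ and $l_{k-1}$ have different colors, since the path from $u_0=w_1$ to $u_1=w_k$ is colored alternately. So $c$ extends to $J$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first check that $G$ is edge-colorful. By Lemma \ref{lem:count}, $\Gamma$ contains at least six ears. Deleting the two vertices of an ear removes only the ear and two half-edges, and a given edge is removed in this way by at most two ears. So any two edges survive the deletion of some ear. By minimality they differ in a coloring of the smaller graph, and this coloring extends to $G$.

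Hence $G$ has a rule $f$ without a dictator. Take $R$ from Lemma \ref{lem:two}, and put $S_i=\{s_i,u_i,v_i,t_i\}$. By Lemma \ref{lem:ear}, the ear $u_iv_i$ is pivotal at some coloring $c_i$, and we may assume that $c_i(s_iu_i)=1$. The pivotal chain is then a 23-chain with vertex set $\{u_i,v_i\}$. By Lemma \ref{lem:square}, a move keeps it pivotal and does not change the value of $f$. Lemma \ref{lem:moves} and (R1) therefore give the following for every $\pi\in S_3$:
\begin{quote}
On the set of colorings that agree with $\pi\circ c_i$ at all vertices of $S_i$, the rule $f$ is constant and the ear $u_iv_i$ is pivotal.
\end{quote}
Color the path from $u_0$ to $u_1$ alternately with two colors, and give the third color to the other edges at its internal vertices. Choose $\pi_i$ so that $\pi_i\circ c_i$ has these colors at $s_i$, and color the edges at $u_i,v_i,t_i$ as in $\pi_i\circ c_i$. By Lemma \ref{lem:two}, this extends to a coloring $c$ of $G$. The ear $u_1v_1$ is pivotal at $c$, so swapping its chain changes $f$. But this swap changes no edge incident with $S_0$, so it does not change $f$. This contradiction proves the theorem.
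\end{proof}

\section{Patches with short faces}\label{sec:sharp}

The usual parity argument shows that six cannot be replaced by five in Theorem \ref{thm:main}.

\begin{prop}\label{prop:three}
A cubic graph with exactly three half-edges, not all at one vertex, is not edge-reflexive.
\end{prop}

\begin{proof}
The graph has odd order, so every color class contains an odd number of half-edges. The half-edges $h_1,h_2,h_3$ thus have different colors in every coloring, and $\phi(h_1),\phi(h_2),\phi(h_3)$ are the classes of a 3-coloring of the coloring complex. If the graph were edge-reflexive, Lemma \ref{lem:known}(a) and the injectivity of $\phi$ would put $h_1,h_2,h_3$ at one vertex.
\end{proof}

\begin{corollary}
Let $\Lambda$ be a set of integers greater than two. All patches whose bounded faces have lengths in $\Lambda$ are edge-reflexive if and only if $\Lambda$ contains none of $3,4,5$.
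\end{corollary}

\begin{proof}
A patch whose bounded faces have length at least six is triangle-free, by the count in Lemma \ref{lem:count}, so Theorem \ref{thm:main} applies. For the converse, delete a vertex on the outer face of the tetrahedron, the cube or the dodecahedron, and apply Proposition \ref{prop:three}.
\end{proof}

Deleting a vertex from a large icosahedral fullerene shows that pentagons cannot be allowed even if they are far apart. The degree condition in the definition of a patch is needed too. The theta graph made of three paths of length three has only hexagonal faces, yet it is not edge-reflexive \cite[Theorem 20]{KMS}.

\section{Problems}

In the non-reflexive patches above, the short faces are not balanced by long ones. This leaves room for a version of Theorem \ref{thm:main} in terms of curvature, which we have not been able to prove or disprove.

\begin{question}
Let $G$ be a triangle-free patch in which the lengths $a,b,c$ of the faces at each inner vertex satisfy $1/a+1/b+1/c\le1/2$. Must $G$ be edge-reflexive?
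\end{question}

Our method does not reach this far, since such a patch need not have an ear. A decagon surrounded by ten pentagons is an example. For the same reason, the method says nothing about the theta ladders of \cite[Question 22]{KMS}.

One may also allow half-edges in all faces and ask for larger girth instead. The theta graph above shows that girth six is not enough.

\begin{question}
Is every planar cubic graph of girth at least seven, with half-edges allowed anywhere, edge-reflexive?
\end{question}

\end{document}
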